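\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Src}{\mathcal{S}}

\begin{document}
\begin{titlepage}
\begin{center}
\textbf{De Sitter Breaking from Gauss's Law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
ABSTRACT
\end{center}
I prove that no linear, de Sitter covariant rule assigns gauge fields to
their sources on the full de Sitter manifold. This holds for photons,
gravitons and massless fields of every higher integer spin, in every
dimension $D \geq 4$. The rule is allowed to use any gauge, and to be
nonlocal, acausal and discontinuous. It fails already for neutral systems of
finitely many freely falling particles, and already when covariance is
required only under a cocompact discrete subgroup. The obstruction is a free
wave whose amplitude I compute. For photons and gravitons coupled to freely
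falling particles I construct a rule which is covariant under the symmetry
group of the open conformal patch. Not one further transformation can be
added to that group.
\end{titlepage}

\section{Introduction}

In his 1963 Les Houches lectures Penrose noticed something odd about charges
in a universe with particle horizons \cite{P}. Gauss's law demands an electric
field in places which no signal from the charge can reach, so the field cannot
be purely retarded. Four decades later Woodard drew a broader lesson
\cite{W}. He argued that a gauge theory on the full de Sitter manifold cannot
be solved while keeping de Sitter invariance manifest. Higuchi and Lee replied
that the invariant retarded Green's functions work perfectly well, provided
one adds initial data on past infinity \cite{HL}.

That reply leaves a question open. Past infinity is itself de Sitter
invariant, so it seems possible that the data on it could be chosen
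invariantly. One might also mix retarded with advanced fields, or try a
nonlocal gauge. To establish Woodard's claim one must exclude all such devices
at once. That is what I do here. I also show how much symmetry can be saved.

Section 2 sets up the field equations and their sources. Section 3 reviews
earlier work and states the two results. The obstruction is derived in section
4, and section 5 constructs a rule with a maximal amount of symmetry.
My conclusions are in section 6.

\section{Gauge Fields on the Full Manifold}

I set the Hubble constant to one and take $D \geq 4$. De Sitter space is the
hyperboloid,
\begin{equation}
X = (T,\vec{x}) \in \mathbb{R}^{1,D} \; , \qquad
\Vert \vec{x} \Vert = r \equiv \sqrt{1 + T^2} \; .
\end{equation}
The de Sitter group is $G = SO_0(1,D)$. The rotations of $\vec{x}$ form the
subgroup $K = SO(D)$, and $\mathfrak{p}$ denotes the space of boost
generators. All linear spaces are complexified. I write symmetric tensors as
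polynomials in commuting differentials, and $\delta \equiv dx^{\mu}
\nabla_{\mu}$ is the symmetrized derivative.

A massless field of integer spin $s \geq 1$ is a symmetric, double traceless
tensor $\varphi$ of rank $s$ \cite{F}. Its field equation and gauge symmetry
are,
\begin{equation}
\E \varphi = J \; , \qquad \varphi \longrightarrow \varphi + \delta \lambda
\; , \label{eom}
\end{equation}
where $\lambda$ is traceless and of rank $s-1$. Here $\E$ is the Maxwell
operator for $s=1$, the linearized Einstein operator for $s=2$, and Fronsdal's
operator in general. I need three standard facts.
\begin{enumerate}
\item The operator $\E$ is $G$-invariant, obeys $\E \delta = 0$, and is
formally self-adjoint for the invariant bilinear pairing
$\langle \cdot \, , \cdot \rangle$. On traceless, divergence-free fields it is
proportional to $\Box + (s-2)(D+s-3) - s$ \cite{F}.
\item The traceless solutions of $\delta \zeta = 0$, the {\it Killing
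tensors}, form a finite dimensional irreducible representation $\Kil$ of $G$.
They are polynomials of degree $s-1$ in the Killing one-forms
$X^A dX^B - X^B dX^A$ \cite{BBG}.
\item The transverse-traceless tensors of rank $s$ on $S^{D-1}$ decompose into
representations of $K$ with highest weights $(\ell,s,0,\dots,0)$, $\ell \geq
s$. For $D=4$ the weights $(\ell,-s)$ occur as well \cite{H87}.
\end{enumerate}

A {\it test tensor} is a smooth tensor which vanishes for large $\vert T
\vert$. A {\it source} is a distribution $J$ which is conserved, meaning
$\langle J, \delta \lambda \rangle = 0$ for every traceless test tensor
$\lambda$. Its {\it charge} is the element of $\Kil^*$ given by,
\begin{equation}
Q_J(\zeta) \equiv \langle J, \delta \mu \rangle \; , \label{charge}
\end{equation}
where $\mu$ is any smooth gauge parameter which vanishes in the far past and
equals $\zeta$ in the far future. Conservation makes this independent of
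$\mu$. It is the electric charge for $s=1$, and the set of de Sitter momenta
for $s=2$. Equation (\ref{eom}) implies $Q_J = \langle \varphi, \E \delta \mu
\rangle = 0$, so only {\it neutral} sources can have fields.

The basic example is a particle on a timelike geodesic $Z(\tau)$,
\begin{equation}
\langle J_Z, \psi \rangle \equiv \int \! d\tau \, \psi_{\mu_1 \cdots \mu_s}(Z)
\dot{Z}^{\mu_1} \cdots \dot{Z}^{\mu_s} \; , \qquad
Q_Z(\zeta) = \zeta_{\mu_1 \cdots \mu_{s-1}} \dot{Z}^{\mu_1} \cdots
\dot{Z}^{\mu_{s-1}} \; . \label{particle}
\end{equation}
All timelike geodesics are equivalent under $G$, and a nonzero Killing tensor
cannot vanish on every timelike vector. Hence $Q_Z \neq 0$.

Fields are also allowed to be distributions, so shock waves on horizons are no
objection. I identify two fields when they agree on all {\it conserved} test
tensors. This identifies gauge equivalent fields, and it means that nothing
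below depends on a gauge. Equation (\ref{eom}) is understood as $\langle
\varphi, \E \psi \rangle = \langle J, \psi \rangle$ for all test tensors
$\psi$.

Given a linear space of neutral sources, a {\it rule} is a linear map $J
\mapsto \varphi[J]$ on it with $\E \varphi[J] = J$. The rule is {\it covariant}
under a subgroup of $G$ if $\varphi[g J] = g \varphi[J]$ for all $g$ in that
subgroup. No locality, causality, reality or continuity is assumed.

Finally, it is convenient to use sources and fields with values in $\Kil$. On
these the group and its generators $Y$ act by,
\begin{equation}
\langle g \sigma, \psi \rangle = g \langle \sigma, g^{-1} \psi \rangle \; ,
\qquad \langle Y \sigma, \psi \rangle = Y \langle \sigma, \psi \rangle -
\langle \sigma, Y \psi \rangle \; . \label{action}
\end{equation}
A $\Kil$-valued source $\sigma$ is a {\it unit source} if $\langle \sigma,
\delta \mu \rangle = \zeta$ for every $\mu$ and $\zeta$ as in (\ref{charge}).
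For $s=1$ this is just a current of total charge one. Translates and averages
of unit sources are unit sources, and the difference of two is neutral.

\section{What Is Left to Argue About}

The failure of purely retarded fields is well understood. Bi\v{c}\'ak and
Krtou\v{s} showed that a scalar charge has a retarded field, with a shock on
its horizon \cite{BK}. For an electric charge the same construction
puts a compensating shell of charge on the horizon. Woodard's
argument concerns this retarded solution, together with the example of two
antipodal charges in $D=4$. He asserted that repairing the constraints always
costs manifest invariance, but gave no proof \cite{W}.

Higuchi, Lee and Nicholas then reproduced the fields of antipodal charges from
invariant Green's functions and initial data, and Higuchi and Lee did the same
for antipodal masses \cite{HL,HLN}. In these examples the data are read off
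from a solution which is already known. Methods for general sources single out
some extra structure. Ashtekar and Bahrami forbid incoming radiation across a
horizon adapted to the source \cite{AB}. Giddings and Wang solve the
gravitational constraints with Green's functions on a chosen time-symmetric
slice \cite{GW}. I know of no earlier work which decides whether such choices
can be avoided.

There is a separate debate about the vacuum. Glavan and Prokopec found that
the Ward identities force the photon two-point function to break de Sitter
invariance in the usual covariant gauges \cite{GP}. For gravitons the dispute
has been over whether the breaking is a gauge artifact \cite{HMM,MTW}. The
breaking found here involves neither a state nor a gauge condition.

\medskip\noindent
{\bf Theorem 1.} {\it Let $s \geq 1$ and $D \geq 4$. Let $\Src$ be any
$G$-invariant linear space of sources which contains a source of nonzero
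charge. No rule on the neutral sources in $\Src$ is covariant under $G$. In
fact none is covariant under any discrete subgroup $\Gamma$ for which $\Gamma
\backslash G$ is compact.}

\medskip
Such subgroups exist in every dimension \cite{Borel}, so it suffices to prove
the last statement. One may take $\Src$ to be the finite linear combinations of
the particles (\ref{particle}). Suppose, then, that one integrates an
invariant retarded or Feynman propagator against these sources, with any
covariant linear regularization and surface terms. {\bf The result must violate
the gauge invariant field equations for some neutral system of freely falling
particles.}

Negative masses are not to blame in the case of gravity. The antipodal
geodesic $-Z(-\tau)$ has charge $-Q_Z$ for $s=2$. Every real neutral system is
therefore a difference of two neutral systems with positive masses. Any
assignment which respects sums and positive multiples of the latter extends
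to a rule, and the extension inherits its covariance.

Some hypothesis like the charged source is necessary. On sources which vanish
in the far past, all of which are neutral, the retarded solution is a
covariant rule.

For the second result, choose a point $o$ on past infinity. Its future is an
open conformal coordinate patch. Its stabilizer $G_o$ consists of the
translations, rotations and dilatations of that patch.

\medskip\noindent
{\bf Theorem 2.} {\it Let $s = 1$ or $2$ and $D \geq 4$. On the neutral finite
linear combinations of freely falling particles there is a rule, defined on the
full manifold, which is covariant under $G_o$. No rule on these sources is
covariant under a group strictly containing $G_o$.}

\section{Something's Gotta Give}

The proof of Theorem 1 has three steps. I first average a covariant rule to
obtain fields on which two boosts commute. I then follow one free wave through
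two boosts. Finally I use that wave to show that the boosts cannot commute.

The first step adapts the standard averaging of lattice cohomology classes
over $\Gamma \backslash G$ \cite{BW}. The second uses compensating gauge
transformations, as in \cite{K,TZ}. The resulting obstruction is a Lie algebra
two-cocycle linking free waves to Killing tensors. A cocycle of this kind is
familiar from the unfolded form of higher spin equations \cite{DS}, although I
will not need that formalism.

\medskip\noindent
{\bf Lemma 1.} {\it Suppose a $\Gamma$-covariant rule exists. Then there are a
$K$-invariant unit source $\overline{\sigma}$ and $\Kil$-valued fields
$\varphi_Y$, linear in $Y \in \mathfrak{p}$, such that,
\begin{equation}
\E \varphi_Y = Y \overline{\sigma} \; , \qquad k \varphi_Y =
\varphi_{k Y k^{-1}} \quad (k \in K) \; , \label{equiv}
\end{equation}
and such that $Y \varphi_{Y'} = Y' \varphi_Y$ for all $Y, Y' \in
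\mathfrak{p}$.}

\medskip\noindent
{\it Proof.} The charges of $\Src$ form a nonzero invariant subspace of
$\Kil^*$, so by irreducibility they fill it. Choose a basis $\zeta_{\alpha}$
of $\Kil$ and sources $J^{\alpha} \in \Src$ whose charges are the dual basis.
Then $\sigma = \sum J^{\alpha} \otimes \zeta_{\alpha}$ is a unit source. The
rule extends component by component to neutral $\Kil$-valued sources, and
remains $\Gamma$-covariant.

Because $\Gamma \backslash G$ is compact there is a smooth, compactly supported
function $\varrho$ on $G$ with $\varrho(gk) = \varrho(g)$ and $\sum_{\gamma \in
\Gamma} \varrho(\gamma^{-1} g) = 1$. To get one, take a nonnegative, right
$K$-invariant bump function whose translates have positive sum, and divide by
that sum. Define,
\begin{equation}
\sigma_g \equiv \sum_{\gamma} \varrho(\gamma^{-1} g) \, \gamma \sigma \; ,
\qquad u(g) \equiv \varphi[\sigma_g - \sigma] = \sum_{\gamma}
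\varrho(\gamma^{-1} g) \, \varphi[\gamma \sigma - \sigma] \; .
\end{equation}
Both sums are locally finite with smooth coefficients, which is why no
continuity of the rule is needed. Both are unchanged by $g \to gk$. Moreover,
\begin{equation}
\sigma_{\gamma g} = \gamma \sigma_g \; , \qquad
u(\gamma g) = \gamma u(g) + \varphi[\gamma \sigma - \sigma] \; .
\end{equation}

Let $D_Y$ be the derivative along $g \to g e^{\epsilon Y}$. It removes the
constant term in the second relation. Each of the functions $v = \sigma_g$ and
$v = D_Y u$ therefore obeys $v(\gamma g) = \gamma v(g)$. For any such function
I can form,
\begin{equation}
{\rm Av}(v) \equiv \int_{\Gamma \backslash G} \! dg \; g^{-1} v(g) \; ,
\end{equation}
with the invariant measure of total mass one. The integral of $D_Y(g^{-1} v) =
g^{-1} D_Y v - Y g^{-1} v$ vanishes, so,
\begin{equation}
Y {\rm Av}(v) = {\rm Av}(D_Y v) \; . \label{parts}
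\end{equation}

Now put $\overline{\sigma} \equiv {\rm Av}(\sigma_g)$ and $\varphi_Y \equiv
{\rm Av}(D_Y u)$. The first is an average of unit sources. The substitution
$g \to gk$ shows that it is $K$-invariant, and that $k \varphi_Y = \varphi_{k
Y k^{-1}}$. Since $\E D_Y u = D_Y \sigma_g$, relation (\ref{parts}) gives $\E
\varphi_Y = Y \overline{\sigma}$. It also gives,
\begin{equation}
Y \varphi_{Y'} - Y' \varphi_Y = {\rm Av}\bigl(D_{[Y,Y']} u\bigr) = 0 \; ,
\end{equation}
because the commutator of two boosts is a rotation and $u(gk) = u(g)$.
\hfill $\Box$

\medskip
For the second step I introduce two complex coordinates and a Killing
one-form,
\begin{equation}
z_1 \equiv \frac{x^1 + i x^2}{\sqrt{2}} \; , \qquad z_2 \equiv \frac{x^3 + i
x^4}{\sqrt{2}} \; , \qquad w \equiv z_1 dz_2 - z_2 dz_1 \; .
\end{equation}
This is where $D \geq 4$ enters. Let $P_1, P_2 \in \mathfrak{p}$ be the
complex boosts which act as Lie derivatives along $T \partial/\partial z_i +
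\overline{z}_i \partial/\partial T$. It is useful to define $N \equiv D + 2s -
3$.

\medskip\noindent
{\bf Lemma 2.} {\it There are functions $F(T)$ and $B(T)$, with $B(0) = 0$ and
$B'(0) = 1$, such that $h \equiv F w^s$ obeys $\E h = 0$ and,
\begin{equation}
P_i h = h_i + \delta \lambda_i \; , \qquad \lambda_1 \equiv -s B z_2 w^{s-1}
\; , \qquad \lambda_2 \equiv s B z_1 w^{s-1} \; . \label{boost}
\end{equation}
The $\lambda_i$ are traceless. The $h_i$ are purely spatial, and
transverse-traceless on each sphere of constant $T$.}

\medskip\noindent
{\it Proof.} The embedding coordinates obey $\nabla_{\mu} \nabla_{\nu} X^A = -
g_{\mu\nu} X^A$ and $\nabla X^A \!\cdot\! \nabla X^B = \eta^{AB} - X^A X^B$.
Hence $w^{\mu} w_{\mu} = 0 = w^{\mu} \nabla_{\mu} T$. Together with Killing's
equation this makes $h$ traceless and divergence-free, and $\lambda_i$
traceless. The same identities give,
\begin{equation}
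\Box w = -(D - 1) w \; , \qquad \nabla^{\mu} w \nabla_{\mu} w = -w^2 \; ,
\qquad \nabla^{\mu} T \nabla_{\mu} w = -T w \; ,
\end{equation}
as well as $\Box F = -r^2 F'' - D T F'$. Therefore,
\begin{equation}
\Box h = -\Bigl[ r^2 F'' + (D + 2s) T F' + s (D + s - 2) F \Bigr] w^s \; ,
\end{equation}
and by fact 1 the field equation becomes,
\begin{equation}
r^2 F'' + (N + 3) T F' + 2 N F = 0 \; . \label{ode}
\end{equation}
I take the solution with $F(0) = 1$ and $F'(0) = 0$, which is smooth for all
$T$. Differentiating and using (\ref{ode}) shows that,
\begin{equation}
B \equiv -T F - \frac{r^2 F'}{N} \qquad \Longrightarrow \qquad
r^2 B' + T B = F \; . \label{B}
\end{equation}
In particular $B(0) = 0$ and $B'(0) = 1$.

From $P_1 w = T dz_2 - z_2 dT$ and $\delta w = 0$ one finds,
\begin{equation}
P_1 h - \delta \lambda_1 = F' \overline{z}_1 w^s + s w^{s-1} \Bigl[ (T F + B)
dz_2 + (B' - F) z_2 dT \Bigr] \; .
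\end{equation}
Write $z_i = r n_i$, where the $n_i$ are functions on the unit sphere. Then
$dz_i = r dn_i + T n_i dT/r$, and $w = r^2 \widehat{w}$ with $\widehat{w} \equiv
n_1 dn_2 - n_2 dn_1$. The coefficient of $dT$ in the square bracket becomes
$n_2 (r^2 B' + T B - F)/r$, which vanishes by (\ref{B}). What remains is,
\begin{equation}
h_1 = r^{2s+1} F' \Bigl[ \overline{n}_1 \widehat{w}^s - \frac{s}{N} \, dn_2 \,
\widehat{w}^{s-1} \Bigr] \; . \label{h1}
\end{equation}

On the unit sphere $\widehat{w}$ is a null Killing vector, and,
\begin{equation}
\widehat{w} \!\cdot\! \nabla n_2 = 0 \; , \quad
\widehat{w} \!\cdot\! \nabla \overline{n}_1 = -n_2 \; , \quad
\nabla^a n_2 \nabla_a \widehat{w} = \widehat{w}^a \nabla_a dn_2 =
-n_2 \widehat{w} \; , \quad \nabla^2 n_2 = -(D \!-\! 1) n_2 \; .
\end{equation}
The first relation makes (\ref{h1}) traceless. Let div stand for $\nabla^a
\partial/\partial (dx^a)$. It annihilates powers of $\widehat{w}$, so the other
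relations give,
\begin{align}
{\rm div}\bigl(\overline{n}_1 \widehat{w}^s\bigr) &= -s \, n_2
\widehat{w}^{s-1} \; , \\
{\rm div}\bigl(dn_2 \, \widehat{w}^{s-1}\bigr) &= -\bigl[D - 1 + 2 (s - 1)
\bigr] n_2 \widehat{w}^{s-1} = -N n_2 \widehat{w}^{s-1} \; .
\end{align}
Hence (\ref{h1}) is transverse. The result for $h_2$ follows from the rotation
$(z_1,z_2) \to (z_2,-z_1)$, which preserves $w$. \hfill $\Box$

\medskip
For the third step, let $\chi(T)$ be a smooth function which is zero in the
far past and one in the far future. Because $\E h = 0$, the tensor $f \equiv
\E(\chi h)$ is a conserved test tensor. Pairing a free field with $f$ gives
its symplectic product with $h$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\overline{\sigma}$ be any $K$-invariant unit source,
and let $\varphi_Y$ be any fields, linear in $Y$, which obey (\ref{equiv}).
Then, writing $\varphi_i \equiv \varphi_{P_i}$,
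\begin{equation}
\bigl\langle P_1 \varphi_2 - P_2 \varphi_1, f \bigr\rangle =
\frac{s (s+1)}{D + 2s - 2} \, w^{s-1} \; . \label{anomaly}
\end{equation}}

\medskip\noindent
{\it Proof.} I begin with some selection rules. Let $(m_1,m_2)$ be the weights
under phase rotations of $z_1$ and $z_2$. Define the {\it height} of an
irreducible representation of $K$ as the largest value of $\vert m_1 \vert +
\vert m_2 \vert$ among its weights. Every tensor below lies in a finite sum of
such representations.

By fact 2, $\Kil$ contains only heights $\leq 2s-2$. The boosts form the
vector representation, which is self-dual and has height one. Tensoring with
$\mathfrak{p}$ therefore changes heights by at most one, in either direction.
The tensors $\chi h$ and $f$ have weight $(s,s)$, so they contain only heights
$\geq 2s$. The same is true of $\chi h_i$ by fact 3. The $\lambda_i$ have
weights $(s-1,s)$ and $(s,s-1)$, so they contain only heights $\geq 2s-1$.

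Let $\Pi$ project on heights $\leq 2s-2$. It acts at fixed $T$ and commutes
with $\delta$. The maps $\psi \mapsto \langle \overline{\sigma}, \psi \rangle$
and $Y \otimes f' \mapsto \langle \varphi_Y, f' \rangle$ are $K$-equivariant
with values in $\Kil$. Schur's lemma gives,
\begin{equation}
\langle \overline{\sigma}, \psi \rangle = \langle \overline{\sigma}, \Pi \psi
\rangle \; , \qquad \langle \varphi_Y, f' \rangle = 0 \quad \mbox{if $f'$ has
only heights $\geq 2s$} \; . \label{select}
\end{equation}

Now define,
\begin{equation}
\psi_i \equiv P_i(\chi h) - \chi h_i - \delta(\chi \lambda_i) \; . \label{psi}
\end{equation}
This is a test tensor by (\ref{boost}), and it has only heights $\geq 2s-1$.
Relation (\ref{boost}) also implies $\E h_i = 0$, so $\E(\chi h_i)$ is a
conserved test tensor, and,
\begin{equation}
P_i f = \E \psi_i + \E(\chi h_i) \; .
\end{equation}
By (\ref{select}) the fields $\varphi_j$ annihilate $f$ and $\E(\chi h_i)$,
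while $\overline{\sigma}$ annihilates $\psi_i$. Using (\ref{action}) twice, and
the field equation once, gives,
\begin{equation}
\langle P_1 \varphi_2, f \rangle = -\langle \varphi_2, \E \psi_1 \rangle =
-\langle P_2 \overline{\sigma}, \psi_1 \rangle = \langle \overline{\sigma},
P_2 \psi_1 \rangle \; .
\end{equation}
The same holds with the indices exchanged. So the left hand side of
(\ref{anomaly}) equals $\langle \overline{\sigma}, \Pi (P_2 \psi_1 - P_1
\psi_2) \rangle$. From (\ref{psi}),
\begin{equation}
P_2 \psi_1 - P_1 \psi_2 = [P_2,P_1] (\chi h) - P_2(\chi h_1) + P_1(\chi h_2) +
\delta \Bigl( P_1(\chi \lambda_2) - P_2(\chi \lambda_1) \Bigr) \; .
\end{equation}
The first term is a rotation of $\chi h$, and the next two have heights $\geq
2s-1$. All three are annihilated by $\Pi$, which leaves,
\begin{equation}
\Pi (P_2 \psi_1 - P_1 \psi_2) = \delta \mu \; , \qquad \mu \equiv \Pi \Bigl(
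P_1(\chi \lambda_2) - P_2(\chi \lambda_1) \Bigr) \; . \label{mu}
\end{equation}

The parameter $\mu$ vanishes in the far past. In the far future it equals,
\begin{equation}
\zeta \equiv \Pi \bigl( P_1 \lambda_2 - P_2 \lambda_1 \bigr) \; .
\end{equation}
The identity (\ref{mu}) also holds with $\chi = 1$ everywhere. In that case
$\psi_i = 0$, so $\delta \zeta = 0$ and $\zeta$ is a Killing tensor. Because
$\overline{\sigma}$ is a unit source, the left hand side of (\ref{anomaly}) is
$\langle \overline{\sigma}, \delta \mu \rangle = \zeta$.

It remains to compute $\zeta$. Its weight is $(s-1,s-1)$, so by fact 2 it is
$c \, w^{s-1}$ for some constant $c$. On the sphere $T = 0$ we have $B = 0$ and
$B' = 1$. Only the derivative of $B$ contributes there, and,
\begin{equation}
\bigl( P_1 \lambda_2 - P_2 \lambda_1 \bigr) \Bigl\vert_{T=0} = \frac{s}{2} \,
\rho \, w^{s-1} \; , \qquad \rho \equiv 2 \vert z_1 \vert^2 + 2 \vert z_2
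\vert^2 \; .
\end{equation}
The projection $\Pi$ is orthogonal for the Hermitian $L^2$ product on this
sphere, and it fixes $w^{s-1}$. The pointwise squared norm of $w^{s-1}$ is
proportional to $\rho^{s-1}$. The function $\rho$ is the sum of squares of four
Cartesian coordinates, so the mean of $\rho^j$ over $S^{D-1}$ is the ratio of
Pochhammer symbols $(2)_j/(D/2)_j$. Taking the inner product with $w^{s-1}$
gives,
\begin{equation}
c = \frac{s}{2} \, \frac{\int \rho^s}{\int \rho^{s-1}} = \frac{s}{2} \,
\frac{s+1}{\frac{D}{2} + s - 1} = \frac{s (s+1)}{D + 2s - 2} \; ,
\end{equation}
as claimed. \hfill $\Box$

\medskip
Lemma 1 says that a $\Gamma$-covariant rule would make the left hand side of
(\ref{anomaly}) vanish. The right hand side is not zero, and this proves
Theorem 1.

The meaning of (\ref{anomaly}) is clearest for $s=1$, where
$\overline{\sigma}$ is a uniform distribution of charge. Boosting it produces
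dipoles, whose fields are the $\varphi_Y$. Two boosts commute on
$\overline{\sigma}$, because their commutator is a rotation. They fail to
commute on the dipole fields, and the difference is a source-free wave. Its
overlap with the lowest photon mode is $2/D$ per unit charge, however the
fields in (\ref{equiv}) are chosen.

\section{What Can Be Kept}

I now take $s = 1$ or $2$ and prove Theorem 2. The idea is to neutralize each
particle with a shell on its own horizon, and then to trade that shell for one
on the horizon of $o$. The shells generalize those of Bi\v{c}\'ak and
Krtou\v{s} \cite{BK}.

I use two more standard facts about Maxwell theory and linearized gravity.
First, in Lorenz or de Donder gauge, the retarded Green's function $G^{\rm
ret}$ solves $\E \varphi = J$ for sources which vanish in the far past
\cite{FH,HS}. The advanced one $G^{\rm adv}$ does the same for sources which
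vanish in the far future. Second, every smooth free solution on the full
manifold is gauge equivalent to one which is spatial and transverse-traceless
\cite{H91,MM}.

To build the shells I need Killing transport \cite{Ge}. For $s=2$, let
$L[\lambda](X)$ be the Killing vector whose value and antisymmetrized
derivative at $X$ agree with those of $\lambda$. This is a $\Kil$-valued
function of $X$, and it is constant when $\lambda$ is Killing. Given a
symmetric tensor $\psi$, let $\Omega_{\mu}[\psi](X)$ be the Killing vector whose
value at $X$ is $\psi_{\mu\nu}$ and whose derivative there is $\nabla_{\nu}
\psi_{\rho\mu} - \nabla_{\rho} \psi_{\nu\mu}$. The Ricci identity gives,
\begin{equation}
\Omega[\delta \lambda] = d L[\lambda] \; . \label{transport}
\end{equation}
For $s=1$ the same relation holds with $L[\lambda] = \lambda$ and $\Omega[\psi]
= \psi$.

A point of past infinity is a null ray $p$ in $\mathbb{R}^{1,D}$. Its horizon
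$X \cdot p = 0$ is ruled by complete null geodesics, one for each unit vector in
$p^{\perp}/p \simeq \mathbb{R}^{D-1}$. Define $\langle \sigma_p, \psi \rangle$
by integrating $\Omega[\psi]$ toward the future along each of these, and
averaging over the unit sphere. Relation (\ref{transport}) shows that
$\sigma_p$ is a unit source. No choices were made, so $g \sigma_p =
\sigma_{gp}$.

\medskip\noindent
{\bf Lemma 4.} {\it Let $M \subset G$ be conjugate to the group $SO(D-1)$ of
rotations about a timelike geodesic. A neutral, $M$-invariant source, with
values in $\mathbb{C}$ or $\Kil$, has exactly one $M$-invariant field.}

\medskip\noindent
{\it Proof.} For existence it is enough to solve for each component $J$ and
then average over $M$. Define,
\begin{equation}
j(\lambda) \equiv \bigl\langle J, \delta(\chi \lambda) - \chi \delta \lambda
\bigr\rangle \; .
\end{equation}
This distribution has compact support, and it annihilates Killing tensors
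because $J$ is neutral. Any $\Kil$-valued function $\varepsilon$ defines a gauge
parameter, by evaluating $\varepsilon(X)$ at $X$. Composing this operation
with $j$ gives a compactly supported distribution $\widehat{\jmath}$. It
annihilates constants and obeys $\widehat{\jmath}(L[\lambda]) = j(\lambda)$.

On a connected manifold any such distribution has the form
$\widehat{\jmath}(\varepsilon) = \kappa(d\varepsilon)$, with $\kappa$ compactly
supported \cite{dR}. By (\ref{transport}) we have $j(\lambda) =
\kappa(\Omega[\delta \lambda])$. It follows that,
\begin{equation}
\langle J_+, \psi \rangle \equiv \langle J, \chi \psi \rangle +
\kappa(\Omega[\psi]) \; ,
\end{equation}
is conserved. It vanishes in the far past, and $J - J_+$ vanishes in the far
future. Hence $G^{\rm ret} J_+ + G^{\rm adv} (J - J_+)$ is a field for $J$.

For uniqueness take $M \subset K$, and let $\varphi$ be an $M$-invariant free
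field. By the Peter--Weyl theorem it suffices to show $\langle \varphi, f'
\rangle = 0$ for conserved test tensors $f'$ which belong to a single type of
$K$ representation. If that type is not listed in fact 3, the free solution
$(G^{\rm ret} - G^{\rm adv}) f'$ must be pure gauge, say $\delta \lambda$.
Then $\psi = G^{\rm ret} f' - \delta(\chi \lambda)$ is a test tensor with $\E
\psi = f'$, so $\langle \varphi, f' \rangle = 0$.

If the type is $(\ell,\pm s,0,\dots)$, the branching rule shows that it
contains only representations of $M$ whose highest weights begin with an entry
$\geq s$. Those in $\mathbb{C}$ and $\Kil$ begin with an entry $\leq s-1$. So
$\langle \varphi, f' \rangle = 0$ by Schur's lemma. \hfill $\Box$

\medskip
For distinct points $p$ and $p'$ the source $\sigma_p - \sigma_{p'}$ is neutral.
It is invariant under rotations of the subspace orthogonal to both rays. Let
$C(p,p')$ be its unique invariant field, and put $C(p,p) = 0$. For a geodesic
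$Z$ which begins at $p$, the source $J_Z - Q_Z(\sigma_p)$ is neutral and
invariant under rotations about $Z$. Let $R_Z$ be its unique invariant field.
Uniqueness implies,
\begin{equation}
g C(p,p') = C(gp,gp') \; , \qquad g R_Z = R_{gZ} \; . \label{cov}
\end{equation}

The sources $J_Z$ of distinct geodesics are linearly independent. So if $Z_i$
begins at $p_i$, I can define,
\begin{equation}
\varphi_o\Bigl[ \sum_i e_i J_{Z_i} \Bigr] \equiv \sum_i e_i \Bigl[ R_{Z_i} +
Q_{Z_i}\bigl( C(p_i,o) \bigr) \Bigr] \; . \label{rule}
\end{equation}
The source of this field is $\sum e_i J_{Z_i} - \sum e_i Q_{Z_i}(\sigma_o)$, and
the second sum vanishes for a neutral system. Hence (\ref{rule}) is a rule, and
(\ref{cov}) shows that it is covariant under $G_o$. Because $G$ is doubly
transitive on past infinity, the only subgroup strictly containing $G_o$ is $G$
itself. Theorem 1 excludes that, which completes the proof of Theorem 2.

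The construction gives a simple picture of the obstruction. For three distinct
points of past infinity consider,
\begin{equation}
C(p,p') + C(p',p'') + C(p'',p) \; . \label{triangle}
\end{equation}
Each term is fixed by spherical symmetry, and their sources cancel. If the sum
vanished for one triple it would vanish for all, because $G$ is triply
transitive. The rule (\ref{rule}) would then be independent of $o$, and hence
covariant under $G$. So (\ref{triangle}) is never zero: three Coulomb fields add
up to pure radiation.

\section{Conclusions}

On the full de Sitter manifold one cannot have the gauge invariant field
equations, superposition and de Sitter covariance together, even for neutral
systems of freely falling particles. Higuchi and Lee are right that invariant
Green's functions propagate correct initial data correctly. However, those data
cannot be chosen linearly and covariantly. This proves Woodard's classical claim
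in a form which does not depend on the gauge or on the choice of Green's
function, and extends it to every integer spin $s \geq 1$ and every $D \geq 4$.
It also shows that the dependence of the fields in \cite{GW} on a slice cannot
be removed by choosing better Green's functions.

Theorem 1 concerns linear field equations and linear rules. It does not exclude
rules which depend nonlinearly on the source, nor a de Sitter invariant vacuum
for the free field strengths. I have proved Theorem 2 only for photons and
gravitons with freely falling sources. In that setting one can keep all the
symmetry of the open conformal patch which cosmologists use, and nothing in
addition to it.

\begin{thebibliography}{99}

\bibitem{P} R. Penrose, in {\it Relativity, Groups and Topology}, eds. C.
DeWitt and B. DeWitt (Gordon and Breach, New York, 1964).

\bibitem{W} R. P. Woodard, ``De Sitter breaking in field theory,''
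gr-qc/0408002.

\bibitem{HL} A. Higuchi and Y. C. Lee, ``How to use retarded Green's functions
in de Sitter spacetime,'' arXiv:0808.0642.

\bibitem{F} C. Fronsdal, Phys. Rev. {\bf D20} (1979) 848.

\bibitem{BBG} G. Barnich, N. Bouatta and M. Grigoriev, ``Surface charges and
dynamical Killing tensors for higher spin gauge fields in constant curvature
spaces,'' hep-th/0507138.

\bibitem{H87} A. Higuchi, J. Math. Phys. {\bf 28} (1987) 1553.

\bibitem{BK} J. Bi\v{c}\'ak and P. Krtou\v{s}, Phys. Rev. {\bf D64} (2001)
124020, gr-qc/0107078.

\bibitem{HLN} A. Higuchi, Y. C. Lee and J. R. Nicholas, ``More on the covariant
retarded Green's function for the electromagnetic field in de Sitter
spacetime,'' arXiv:0907.4002.

\bibitem{AB} A. Ashtekar and S. Bahrami, ``Asymptotics with a positive
cosmological constant: IV,'' arXiv:1904.02822.

\bibitem{GW} S. B. Giddings and Z.-Y. Wang, ``Leading gravitational dressing of
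operators and states in de Sitter space,'' arXiv:2610.02209.

\bibitem{GP} D. Glavan and T. Prokopec, Phys. Lett. {\bf B841} (2023) 137928.

\bibitem{HMM} A. Higuchi, D. Marolf and I. A. Morrison, ``de Sitter invariance
of the dS graviton vacuum,'' arXiv:1107.2712.

\bibitem{MTW} S. P. Miao, N. C. Tsamis and R. P. Woodard, ``Gauging away
physics,'' arXiv:1107.4733.

\bibitem{Borel} A. Borel, Topology {\bf 2} (1963) 111.

\bibitem{BW} A. Borel and N. Wallach, {\it Continuous Cohomology, Discrete
Subgroups, and Representations of Reductive Groups}, 2nd ed. (AMS, Providence,
2000).

\bibitem{K} G. Kleppe, ``Transformation properties of linearized de Sitter
gravity solutions,'' hep-th/9209121.

\bibitem{TZ} T. R. Taylor and B. Zhu, ``Four-gluon amplitudes in global de
Sitter spacetime,'' arXiv:2612.27378.

\bibitem{DS} V. E. Didenko and E. D. Skvortsov, ``Elements of Vasiliev
theory,'' arXiv:1401.2975.

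\bibitem{FH} C. J. Fewster and D. S. Hunt, ``Quantization of linearized gravity
in cosmological vacuum spacetimes,'' arXiv:1203.0261.

\bibitem{HS} T.-P. Hack and A. Schenkel, ``Linear bosonic and fermionic quantum
gauge theories on curved spacetimes,'' arXiv:1205.3484.

\bibitem{H91} A. Higuchi, Class. Quant. Grav. {\bf 8} (1991) 2005.

\bibitem{MM} D. Marolf and I. A. Morrison, ``Group averaging for de Sitter free
fields,'' arXiv:0810.5163.

\bibitem{Ge} R. Geroch, Commun. Math. Phys. {\bf 13} (1969) 180.

\bibitem{dR} G. de Rham, {\it Differentiable Manifolds} (Springer, Berlin,
1984).

\end{thebibliography}

\end{document}
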